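\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calAm}{(\calA,m)}
\newcommand{\DeltaA}{\Delta_{\calA}}
\newcommand{\DeltaAm}{\Delta_{(\calA,m)}}
\newcommand{\D}{\mathcal D_G}
\newcommand{\Dzero}{\mathcal D_{G,0}}
\newcommand{\Dodd}{\mathcal D_{G,\text{odd}}}
\newcommand{\Dl}{\mathcal D_{G,\ell}}
\newcommand{\F}{\mathcal F_G}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Synchrony and Anti-Synchrony by Two Reflections]
{Synchrony and Anti-Synchrony in Difference-Coupled Networks by Two Reflections}
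\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Neuberger, Sieben, and Swift that
classifies the invariant subspaces of difference-coupled vector fields on a
connected graph. To two cells in equal or opposite states we attach a finitely
supported function, called the defect. Invariance under linear coupling makes
the defect symmetric about the origin. Invariance under odd coupling also makes
it symmetric about the state of the first cell. A finitely supported function
with two centers of symmetry is zero. We read the classification off these
symmetries.
\end{abstract}

\maketitle

\section{Introduction}

The architecture of a coupled cell network can force some of its cells to stay
synchronized. Stewart, Golubitsky, and Pivato \cite{SGP} showed that the
patterns of synchrony preserved by all admissible vector fields are the
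\emph{balanced} ones; see also \cite{AS,GST}. Smaller families of vector fields
preserve more patterns. Odd vector fields, for instance, can keep two cells in
opposite states.

Neuberger, Sieben, and Swift \cite{NSS} studied four families of
\emph{difference-coupled} vector fields on a connected graph. Their main result
\cite[Theorem~5.2]{NSS} lists the invariant subspaces of each family in terms of
balanced, exo-balanced, odd-balanced, and linear-balanced partitions. Their
proof first shows that an invariant subspace is defined by equations
$x_j=\pm x_i$ and comes from a partition or a matched partition
\cite[Proposition~5.1]{NSS}. Each balance condition then needs its own theorem
and its own test vectors \cite[Theorems~3.11, 3.13, 4.14, and 4.21]{NSS}.

Aguiar and Dias \cite{AD} extended the balance conditions to weighted networks,
using block decompositions of the adjacency and Laplacian matrices. The closest
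work to ours is that of Nijholt, Sieben, and Swift \cite{NiSS}. They obtain the
equations $x_j=\pm x_i$ much more quickly, by applying odd functions to a generic
point of the subspace \cite[Proposition~4.1]{NiSS}. That proposition concerns
linear coupling and ends with invariance under a matrix. The simplest proof of
the full classification that we know of uses it for the first step and follows
\cite{NSS} for the balance conditions.

In this paper we replace the four separate theorems by one observation. The
failure of a vector field to preserve an equation $x_j=\pm x_i$ is a sum
\[
\sum_u c(u)\,h\big(\varphi(u)-\varphi(a)\big),
\]
where $h$ is the coupling function, the odd function $\varphi$ parametrizes the
subspace, and the \emph{defect} $c$ counts neighbors. If we take $h$ to be the
identity and vary $\varphi$, then invariance makes $c$ symmetric about $0$. If we
exchange the roles of $h$ and $\varphi$, then it makes $c$ symmetric about $a$.
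The first symmetry gives exo-balance and linear balance, and it rules out
partly matched subspaces. The two symmetries together give odd balance, because
two reflections compose to a translation. This takes the place of the longest
case analysis in \cite{NSS}. The same sum gives the converse implications.

Our Theorem~\ref{main} is the full statement of \cite[Theorem~5.2]{NSS}, and its
proof quotes no result about networks. Some of its ingredients are borrowed.
Lemma~\ref{onePoint} is the argument of \cite{NiSS}, rearranged. The use of
connectedness in Lemma~\ref{allOrNone} follows Case~2 in the proof of
\cite[Proposition~5.1]{NSS}, and Equation~(\ref{key}) is a common form of the
expansions of $f_i\pm f_j$ in that paper. Partitions are encoded by the level
sets of a vector in \cite{NSScp}. To our knowledge, the description of the
balance conditions by symmetries of the defect and the argument by two
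reflections are new.

\section{Graph Networks}

We recall the definitions of \cite{NSS}. Throughout, $G$ is a connected simple
graph on the set of \emph{cells} $\calC=\{1,\ldots,n\}$, and $V=\R^k$ with
$k\ge1$. We write $N(i)$ for the set of neighbors of $i$, and
$d_A(i):=|A\cap N(i)|$ for $A\subseteq\calC$.

\subsection{Difference-Coupled Vector Fields}

\begin{definition}
The set $\D$ consists of the maps $f:V^n\to V^n$ given by
\[
f_i(x)=g(x_i)+\sum_{r\in N(i)}h(x_r-x_i)
\]
for some $g,h:V\to V$. We get the subset $\Dzero$ by requiring $h(0)=0$, the
subset $\Dodd$ by requiring $g$ and $h$ to be odd, and the subset $\Dl$ by
requiring $g$ to be odd and $h$ to be linear. The set $\F$ of \emph{admissible}
vector fields consists of the maps for which $f_i(x)$ is a function, the same
for all $i$, of $x_i$ and the multiset of the states $x_r$ with $r\in N(i)$.
\end{definition}

Note that $\Dl\subseteq\Dodd\subseteq\Dzero\subseteq\D\subseteq\F$. If
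$\mathcal D$ is one of these sets, then a linear subspace $W$ of $V^n$ is
\emph{$\mathcal D$-invariant} when $f(W)\subseteq W$ for every
$f\in\mathcal D$.

\subsection{Partitions and Matched Partitions}

The class containing cell $i$ is denoted by $[i]$.

\begin{definition}
A partition $\calA$ of $\calC$ determines the subspace
\[
\DeltaA:=\{x\in V^n\mid x_j=x_i\text{ whenever }[j]=[i]\}.
\]
The partition is \emph{exo-balanced} if $d_A(i)=d_A(j)$ whenever $[i]=[j]$ and
$A\in\calA\setminus\{[i]\}$. It is \emph{balanced} if this also holds for
$A=[i]$.
\end{definition}

\begin{definition}
A \emph{matched partition} $\calAm$ is a set $\calA$ of disjoint classes covering
$\calC$, together with an involution $m:A\mapsto-A$ of $\calA$ that fixes exactly
one class $A_0$. Only $A_0$ may be empty. It determines the subspace
\[
\DeltaAm:=\{x\in V^n\mid x_j=-x_i\text{ whenever }[j]=-[i]\}.
\]
Let $\delta_A(i):=d_A(i)-d_{-A}(i)$, and for $i\notin A_0$ let
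\[
e(i):=2d_{-[i]}(i)+\sum_{B\ne\pm[i]}d_B(i)=|N(i)|-\delta_{[i]}(i).
\]
The matched partition is \emph{odd-balanced} if
\begin{enumerate}
\item[(O1)] $d_A(i)=d_{-A}(j)$ whenever $[i]=-[j]\ne A_0$ and $A\ne[i]$;
\item[(O2)] $\delta_A(i)=0$ whenever $[i]=A_0\ne A$.
\end{enumerate}
It is \emph{linear-balanced} if
\begin{enumerate}
\item[(L1)] $e(i)=e(j)$ whenever $[i]=-[j]\ne A_0$;
\item[(L2)] $\delta_A(i)=-\delta_A(j)$ whenever $[i]=-[j]$ and $A\ne\pm[i]$.
\end{enumerate}
\end{definition}

The same four adjectives are applied to the subspaces that these partitions and
matched partitions determine.

\section{Relations and Defects}

In this section we describe a subspace by one of its points, and we restate the
balance conditions in terms of that point.

\subsection{Relations}

\begin{definition}
A \emph{relation} of $w\in V^n$ is an equation $w_j=\eps w_i$ that holds for $w$,
where $\eps\in\{1,-1\}$ and $i=j$ is allowed. It is \emph{positive} or
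\emph{negative} according to the sign of $\eps$. We let $\Delta_w$ be the
subspace of all $x\in V^n$ that satisfy every relation of $w$.
\end{definition}

Writing $\varphi(w):=(\varphi(w_1),\ldots,\varphi(w_n))$, we have
\begin{equation}
\label{param}
\Delta_w=\{\varphi(w)\mid \varphi:V\to V\text{ is odd}\}.
\end{equation}
Indeed, odd functions preserve relations. Conversely, if $x\in\Delta_w$, then the
rule $\varphi(\pm w_i):=\pm x_i$ is consistent, and extending it by zero gives an
odd function.

\begin{lem}
\label{onePoint}
Every $\Dl$-invariant subspace $W$ equals $\Delta_w$ for some $w$.
\end{lem}

\begin{proof}
Taking $g=\varphi$ and $h=0$ shows that $w\in\Delta_w\subseteq W$ for all
$w\in W$. So $W$ is a union of subspaces $\Delta_w$, and there are only finitely
many of these. A real vector space is not a finite union of proper subspaces.
\end{proof}

Given $w$ and $u\in V$, let $A_u:=\{i\mid w_i=u\}$ and $d_u(i):=d_{A_u}(i)$. We
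call cell $i$ \emph{matched} if $w_j=-w_i$ for some $j$. Two cases are of
interest.

If no cell is matched, then we call $w$ \emph{unmatched}. The nonempty sets $A_u$
form a partition $\calA$, and $\Delta_w=\DeltaA$.

If every cell is matched, then we call $w$ \emph{matched}. The nonempty sets
$A_u$, together with $A_0$, form a matched partition with $-A_u=A_{-u}$. Each
positive relation follows from two negative ones, so $\Delta_w=\DeltaAm$.

Every partition arises in this way, by giving its classes the values
$v,2v,\ldots$ for some $v\ne0$. So does every matched partition, by giving $A_0$
the value $0$ and the other pairs of classes the values $\pm v,\pm2v,\ldots$.

\subsection{Defects}

\begin{definition}
Consider a relation $w_j=\eps w_i$, and let $a:=w_i$. The \emph{defect} of the
relation is the finitely supported function $c:V\to\R$ determined by
\[
c(u):=d_u(i)-d_{\eps u}(j)\quad\text{for }u\ne a,
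\qquad\text{and}\qquad \sum_{u\in V}c(u)=0.
\]
\end{definition}

Let $f\in\Dzero$ if $\eps=1$, and let $f\in\Dodd$ if $\eps=-1$. Let
$x=\varphi(w)$ with $\varphi$ odd. Collecting the neighbors of $i$ in each $A_u$,
and the neighbors of $j$ in each $A_{\eps u}$, gives
\begin{align*}
f_i(x)&=g(\varphi(a))+\sum_u d_u(i)\,h\big(\varphi(u)-\varphi(a)\big),\\
\eps f_j(x)&=g(\varphi(a))+\sum_u d_{\eps u}(j)\,h\big(\varphi(u)-\varphi(a)\big).
\end{align*}
The terms with $u=a$ vanish since $h(0)=0$. Hence
\begin{equation}
\label{key}
f_i(x)-\eps f_j(x)=\sum_u c(u)\,h\big(\varphi(u)-\varphi(a)\big).
\end{equation}
If $h$ is linear or $a=0$, then this sum equals $\sum_u c(u)\,h(\varphi(u))$. In
the linear case this is because the values of $c$ add up to zero.

\begin{lem}
\label{dictionary}
The partition of an unmatched $w$ is exo-balanced if and only if all defects are
zero. The matched partition of a matched $w$ is
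\begin{enumerate}
\item[(a)] linear-balanced if and only if the defect of each negative relation is
even;
\item[(b)] odd-balanced if and only if the defect of each negative relation is
even, and is zero when $a\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
In either case, if $A_u$ is not a class, then $A_u$ and $A_{\eps u}$ are empty and
$c(u)=0$. So we only need to consider the $u$ that label classes.

A defect is zero exactly when $d_u(i)=d_{\eps u}(j)$ for all $u\ne a$. This is the
exo-balance condition if $\eps=1$, and it is (O1) if $\eps=-1$ and $a\ne0$.

Let $\eps=-1$. The definition of the defect gives
$c(a)=d_a(i)-d_{-a}(j)-|N(i)|+|N(j)|$, and so
\[
c(u)-c(-u)=
\begin{cases}
\delta_{A_u}(i)+\delta_{A_u}(j)&\text{if }u\ne\pm a,\\
e(j)-e(i)&\text{if }u=a\ne0.
\end{cases}
\]
Thus $c$ is even exactly when (L1) and (L2) hold for $i$ and $j$. Finally, (L2)
holds for all $i,j\in A_0$ exactly when (O2) holds, since we may take $j=i$.
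\end{proof}

\section{Characterization of Invariant Subspaces}

The following proposition is the heart of the proof.

\begin{prop}
\label{reflections}
Let $c$ be the defect of a relation $w_j=\eps w_i$, and let $a=w_i$.
\begin{enumerate}
\item[(a)] If $\Delta_w$ is $\Dl$-invariant, then $c$ is even.
\item[(b)] If $\Delta_w$ is $\Dodd$-invariant and $a\ne0$, then $c=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $y\in V\setminus\{0\}$, let $\psi$ be the odd function that fixes $y$ and $-y$
and is zero elsewhere. Take $g=0$. Invariance makes the left side of
Equation~(\ref{key}) zero.

(a) The choice $(h,\varphi)=(\id,\psi)$ gives $c(y)=c(-y)$.

(b) The choice $(h,\varphi)=(\psi,\id)$ gives $c(a+y)=c(a-y)$. Together with (a),
this shows that $c(u+2a)=c(-u)=c(u)$ for all $u$. A periodic function with
finite support is zero.
\end{proof}

\begin{lem}
\label{allOrNone}
If all defects of $w$ are even, then either $w$ is matched, or $w$ is unmatched
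and all its defects are zero.
\end{lem}

\begin{proof}
Suppose that a matched cell $i$, with $w_j=-w_i$, has a neighbor $r$ that is not
matched. Let $u:=w_r$. Then $u\ne\pm w_i$ and $A_{-u}=\emptyset$. So the defect of
this relation has $c(u)=d_u(i)>0\ge-d_u(j)=c(-u)$, and it is not even. Since $G$ is
connected, it follows that $w$ is matched or unmatched. In the second case each
defect is supported in $\{w_1,\ldots,w_n\}$. This set is disjoint from its
negative, so an even defect is zero.
\end{proof}

We can now prove the classification.

\begin{thm}[{\cite[Theorem~5.2]{NSS}}]
\label{main}
Among all linear subspaces of $V^n$,
\begin{enumerate}
\item[$(1)$] the $\Dl$-invariant ones are exactly those that are exo-balanced or
linear-balanced;
\item[$(2)$] the $\Dodd$-invariant ones are exactly those that are exo-balanced or
odd-balanced;
\item[$(3)$] the $\Dzero$-invariant ones are exactly the exo-balanced ones;
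\item[$(4)$] the $\D$-invariant ones are exactly the balanced ones;
\item[$(5)$] the $\F$-invariant ones are exactly the balanced ones.
\end{enumerate}
\end{thm}

\begin{proof}
For the forward directions, assume that $W$ is invariant under one of the five
sets, and hence under $\Dl$. Then $W=\Delta_w$ by Lemma~\ref{onePoint}, and all
defects of $w$ are even by Proposition~\ref{reflections}(a). By
Lemmas~\ref{allOrNone} and~\ref{dictionary}, either $w$ is unmatched with an
exo-balanced partition, or $w$ is matched with a linear-balanced one. This gives
(1). Under $\Dodd$-invariance, Proposition~\ref{reflections}(b) and
Lemma~\ref{dictionary}(b) make the matched partition odd-balanced. This gives (2).

Fix $v\in V\setminus\{0\}$. Under $\Dzero$-invariance, the choice $g\equiv v$,
$h=0$ puts $(v,\ldots,v)$ in $W$. So $w$ has no negative relation, which gives
(3). Under $\D$-invariance, the choice $g=0$, $h\equiv v$ also shows that
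$|N(i)|=|N(j)|$ whenever $[i]=[j]$. Subtracting the exo-balance equations leaves
$d_{[i]}(i)=d_{[i]}(j)$, which gives (4) and (5).

For the backward directions of (1)--(3), write $W=\Delta_w$, where $w$ encodes the
given partition or matched partition. By Equation~(\ref{param}), it suffices to
show that the sum in Equation~(\ref{key}) is zero for the relations that define
$W$. These are the positive relations for a partition and the negative relations
for a matched partition. We use Lemma~\ref{dictionary}. In the exo-balanced case
$c=0$, so every $f\in\Dzero$ preserves $W$. In the linear-balanced case with
$f\in\Dl$, and in the odd-balanced case with $f\in\Dodd$, either $c=0$, or $c$ is
even and the sum equals $\sum_u c(u)\,h(\varphi(u))$. This is zero because
$h\circ\varphi$ is odd.

Finally, let $\calA$ be balanced and $x\in\DeltaA$. Two cells in the same class
have the same state and the same multiset of neighboring states. Hence
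$f(x)\in\DeltaA$ for all $f\in\F$, which completes (4) and (5).
\end{proof}

\begin{rem}
The theorem is unchanged if the vector fields are required to be smooth, or even
polynomial. Apart from constants and the identity, our test functions $g$ and $h$
are odd, and each is evaluated at only finitely many points. An odd function
agrees on a finite set $S$ with an odd polynomial map: interpolate it on
$S\cup(-S)$ and take the odd part.
\end{rem}

\begin{example}
The second reflection is what separates odd balance from linear balance; compare
\cite[Example~4.19]{NSS}. Let $G$ have the edges $12$, $13$, $24$, $34$, $45$, and
$56$. Let $V=\R$ and $w=(1,0,0,-1,-1,1)$. The matched partition is
linear-balanced, since $e(i)=2$ for $i\notin A_0$ and
$\delta_{A_1}(2)=\delta_{A_1}(3)=0$. The relation $w_5=-w_1$ has $a=1$, and the
nonzero values of its defect are
\[
c(-1)=-1,\qquad c(0)=2,\qquad c(1)=-1.
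\]
This function is symmetric about $0$ but not about $1$. Accordingly,
$f_1(w)+f_5(w)=h(2)-2h(1)$ vanishes for every linear $h$ but not for every odd
$h$.
\end{example}

\section{Conclusion}

Exo-balance, linear balance, and odd balance are all statements about one
function, the defect, and balance is exo-balance with equal degrees in each
class. The structure of the graph enters only in Lemma~\ref{allOrNone}, through
connectedness and the nonnegativity of $d_u(i)$. In particular, we never use the
symmetry of the edges. The same proof therefore gives parts (1)--(4) for strongly
connected digraphs with positive weights. There each coupling term is multiplied
by the weight of its arrow, $d_A(i)$ is the total weight of the arrows from $A$ to
$i$, and $|N(i)|$ is replaced by $d_{\calC}(i)$.

\end{document}
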